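\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\def\qq{\mathbb{Q}}
\def\cc{\mathbb{C}}
\def\ff{\mathbb{F}}
\def\fpbar{\overline{\mathbb{F}}_p}
\def\ww{\mathcal{W}}
\def\oo{\mathcal{O}}
\def\mx{\mathfrak{m}}
\def\an{\mathrm{an}}
\def\Jns{J^{\mathrm{ns}}}
\def\sK{{}^{*}\!K}
\def\sH{{}^{*}\!H}
\def\Fr{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{Equidistribution of Weierstrass points in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the curves over a non-archimedean field of characteristic $p$ on which the Weierstrass points of line bundles of large degree equidistribute to Zhang's measure. The only obstruction comes from supersingular factors of the jacobian, and it is confined to a set of degrees of density zero. An example shows that equidistribution can fail even for the powers of a single line bundle.
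\end{abstract}

\maketitle

\section{Introduction}

The Weierstrass points of a line bundle of large degree on a curve are a substitute in higher genus for the torsion points of an elliptic curve \cite{mu}. On a Riemann surface they equidistribute to the Arakelov measure, by a theorem of Mumford and Neeman \cite{ne1}. Amini \cite{am} proved the analogue for the powers of a line bundle over a non-archimedean field of residue characteristic zero, the limit being the admissible measure of Zhang \cite{zh}. There is a version for metric graphs due to Richman \cite{ri}. In the introduction of \cite{am} it is expected that the theorem remains valid in any characteristic. In this paper we settle the question for fields of characteristic $p>0$. The expectation is correct for most curves but not for all, and we identify the exceptions.

Let $K$ be an algebraically closed field of characteristic $p>0$, complete for a non-trivial real valuation $v$. Let $X$ be a smooth projective connected curve of genus $g>0$ over $K$, and let $\mu$ be Zhang's probability measure on the Berkovich space $X^{\an}$. A line bundle $L$ of degree $d\geq 2g-1$ has $N=d-g+1$ independent sections. It is called \emph{classical} if their Wronskian, formed with the Hasse derivatives of orders $0,\ldots,N-1$, is non-zero. The divisor $\ww(L)$ of this Wronskian is then the Weierstrass divisor of $L$, and it has degree $gN^2$. For a non-classical $L$ one defines $\ww(L)$ with derivatives of higher order, see \cite{sv} and also \cite{ne2}. We write $\mu_L$ for the probability measure $\delta_{\ww(L)}/\deg \ww(L)$.

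Our first result is a criterion in terms of the jacobian $J$ of $X$ and the theta divisor $\Theta\subset\Pic^{g-1}(X)$. An abelian variety is \emph{supersingular} if it is isogenous to a power of a supersingular elliptic curve. Let $\Jns$ be the sum of the simple abelian subvarieties of $J$ that are not supersingular.

\begin{theorem} \label{main}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] The divisor $\Theta$ contains no translate of $\Jns$.
\item[(b)] For every sequence of line bundles $L_i$ on $X$ with $\deg L_i\to\infty$, the measures $\mu_{L_i}$ converge weakly to $\mu$.
\end{itemize}
When they hold, every line bundle of sufficiently large degree on $X$ is classical.
\end{theorem}

Condition (a) holds whenever $J$ has no supersingular isogeny factor. This covers all ordinary curves, and all curves of genus at least $2$ with simple jacobian. Nothing is assumed about the reduction of $X$ or about its field of definition. Condition (a) fails when $J$ is supersingular. In genus one the reason for the failure of (b) is familiar: the $p^r$-torsion of a supersingular elliptic curve is a single point.

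Our second result applies to every curve. Call a sequence of integers \emph{lacunary} if there are rational numbers $a_1,\ldots,a_r$ such that each of its terms has the form $a_1p^{e_1}+\cdots+a_rp^{e_r}$ with integers $e_j\geq0$.

\begin{theorem} \label{lacunary}
Let $X$ be arbitrary, and let $L_i$ be line bundles on $X$ with $\deg L_i\to\infty$. Suppose that the sequence $\deg L_i-g+1$ has no infinite lacunary subsequence. Then $L_i$ is classical for large $i$, and $\mu_{L_i}$ converges weakly to $\mu$.
\end{theorem}

It follows that Amini's theorem holds for every curve in characteristic $p$, once a set of exponents of density zero is omitted (Proposition \ref{density}). Our method gives no rate of convergence, and we do not treat fields of mixed characteristic.

The proof in \cite{am} computes the reduction of $\ww(L)$ from limit linear series. We use instead that $\ww(L)$ is the pull-back of $\Theta$ under $P\mapsto L(-NP)$. The norm of the theta function is then a potential for the Weierstrass divisor, as it is over $\cc$ in \cite{ne1} and \cite{jo}. The problem becomes one of approximation: can a translate of the curve $N\cdot X\subset J$ come within distance $\exp(-\epsilon N^2)$ of $\Theta$? We show that if it does, then on some quotient of $J$ multiplication by $N$ is a sum of boundedly many powers of Frobenius with bounded coefficients. Such a quotient has to be supersingular.

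Section \ref{proofs} contains the proofs of Theorems \ref{main} and \ref{lacunary}. In Section \ref{application} we deduce the density statement, together with a purely algebraic result on the weights of Weierstrass points. In Section \ref{example} we compute the Weierstrass divisors of certain powers of a line bundle on a supersingular curve. They contradict the expectation of \cite{am} in arbitrarily large genus.

Several of our tools come from work on the Mordell--Lang problem in characteristic $p$. Derivations and jets are used there in \cite{av}, \cite{hr} and \cite{pz}, and the distance to a subvariety is estimated under non-isotriviality hypotheses in \cite{vo} and \cite{hr}. Sums of Frobenius powers were identified as the exceptional sets by Moosa and Scanlon \cite{ms}. They are combined with the unit equation, in order to study the multiples of one point, in \cite{cgsz} and \cite{xy}. The last three papers concern exact membership of a fixed subvariety. We need an approximate statement that is uniform in the translate and valid for an arbitrary valuation, and we prove it directly.

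\section{Proofs} \label{proofs}

We first fix some notation. Put $H=K(X)$. For a separating element $t\in H$, the Hasse derivatives $D_j$ are defined by requiring $h\mapsto\sum_j D_j(h)w^j$ to be the $K$-algebra homomorphism $H\to H[[w]]$ that lifts the identity and sends $t$ to $t+w$. We fix $P_0\in X(K)$ and use it to embed $X$ in $J$ and to identify $\Pic^{g-1}(X)$ with $J$. Let $x\in X(H)\subset J(H)$ be the generic point of $X$, and let $\vartheta$ be the canonical section of $O(\Theta)$. We write $F^s$ for the $s$-fold relative Frobenius of a variety or a formal group.

We often use Chow's theorem \cite{co}: an extension of algebraically closed fields creates no new homomorphisms between abelian varieties, and no new abelian subvarieties. Stabilisers of subvarieties are taken with their reduced structure.

For a line bundle $L$ of degree $N+g-1$, let $f_L:X\to J$ send $P$ to $L(-NP)$. As a point of $J(H)$ it equals $c-Nx$ with $c\in J(K)$, and every $c$ occurs. The following fact is classical.

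\begin{proposition} \label{wronskian}
Suppose that $h^0(L)=N>0$ and $h^1(L)=0$. Then $L$ is classical if and only if $f_L(X)\not\subset\Theta$, and in that case $\ww(L)=f_L^*\Theta$.
\end{proposition}
\begin{proof}
The cohomology of the family $L(-NP)$, with $P$ varying in $X$, is computed by the map from $H^0(L)\otimes O_X$ to the bundle of $(N-1)$-jets of $L$. The determinant of this map is the Wronskian. It is also $f_L^*\vartheta$, by the determinantal description of $\Theta$.
\end{proof}

Line bundles on $J$ carry canonical continuous metrics, unique up to a scalar. They are compatible with tensor products and with pull-back by endomorphisms and translations. On restriction to $X$, the curvature measure \cite{cl} of an algebraically trivial bundle is zero, and that of $O(\Theta)$ is $g\mu$. For these facts see \cite{zh}, \cite{he} and \cite{yu}, Appendix A.

\begin{proposition} \label{potential}
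Let $L_i$ be classical of degree $N_i+g-1$, with $N_i\to\infty$. If $\log\|\vartheta\|(f_{L_i}(\xi))=o(N_i^2)$ for every point $\xi\in X^{\an}$ of type $2$, then $\mu_{L_i}\to\mu$.
\end{proposition}
\begin{proof}
The bundle $f_{L_i}^*O(\Theta)$ has curvature $gN_i^2\mu$. For a model function $\chi$ on $X^{\an}$, the Poincar\'e--Lelong formula \cite{ct} and Proposition \ref{wronskian} give
\[ \int\chi\,d\mu_{L_i}-\int\chi\,d\mu=\frac{1}{gN_i^2}\int\log\|\vartheta\|\circ f_{L_i}\;dd^c\chi\,. \]
The measure $dd^c\chi$ is supported on finitely many points of type $2$, and model functions are dense in the continuous functions.
\end{proof}

From here up to and including Proposition \ref{heavy} we also allow $v$ to be trivial, so that $K$ can be any algebraically closed field of characteristic $p$. Call a sequence of real valuations $v_i$ on $H$ extending $v$ \emph{moderate} if there are a separating element $t$ and constants $C_j$ such that
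\begin{equation} \label{moderate}
v_i(t)\geq -C_0\,,\qquad v_i(D_jh)\geq v_i(h)-C_j
\end{equation}
for all $i$, all $j$ and all $h\in H$.

\begin{lemma} \label{examples}
The following sequences are moderate:
\begin{itemize}
\item[(i)] the constant sequence given by a point $\xi$ of type $2$, for $v$ non-trivial;
\item[(ii)] the sequence $\ord_{P_i}$ with arbitrary $P_i\in X(K)$, for $v$ trivial;
\item[(iii)] the constant sequence of trivial valuations, for $v$ trivial.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), choose $t$ of valuation zero at $\xi$ whose reduction is a separating element of the residue field of $\xi$. All but finitely many components of $X^{\an}\setminus\{\xi\}$ are open discs. Choose one that contains no pole of $t$ and that corresponds to a point where the reduction of $t$ is unramified. After subtracting a constant, $t$ identifies it with the open unit disc. The Gauss valuation $v_r$ of radius $r<1$ satisfies $v_r(D_jh)\geq v_r(h)+j\log r$ for analytic $h$. By the Leibniz rule the same holds for meromorphic $h$. Now let $r$ tend to $1$.

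For (ii), fix any $t$. Where $t-t(P)$ is a local parameter we have $\ord_P D_jh\geq\ord_Ph-j$. At each of the finitely many other points, $D_j$ is a differential operator with meromorphic coefficients, so it lowers orders by a bounded amount. Case (iii) is clear.
\end{proof}

Let $Z\subset J\subset\mathbb{P}^n$ be a closed subscheme, cut out on $J$ by forms $G_l$ of a common degree $e$. For a point $y=(y_0:\cdots:y_n)\in J(H)$ put
\[ \lambda_Z(y,v_i)=\min_l v_i(G_l(y))-e\min_j v_i(y_j)\,. \]
In case (i), the number $\lambda_\Theta(f_L,v_i)$ differs from $-\log\|\vartheta\|(f_L(\xi))$ by an amount bounded independently of $L$. Indeed, both come from continuous metrics on $O(\Theta)$ over the compact space $J^{\an}$. In case (ii) it is the order of $f_L^*\vartheta$ at $P_i$. In all cases it is bounded below, and it is infinite exactly when $f_L(X)\subset\Theta$.

We now introduce a field in which quantities of size $\exp(-\epsilon N^2)$ become zero. Fix positive integers $N_i\to\infty$, a moderate sequence $(v_i)$, and a non-principal ultrafilter on the set of indices. The symbol $\lim$ and the words ``almost all $i$'' refer to this ultrafilter. Let $\sK\subset\sH$ be the ultrapowers of $K$ and $H$, with $K$ embedded diagonally. The set
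\[ \oo=\{(h_i)\in\sH\;:\;\lim v_i(h_i)/N_i^2\geq0\} \]
is a valuation ring of $\sH$ containing $K$. Its maximal ideal $\mx$ is given by strict inequality. Let $\Omega$ be its residue field, and let $k\subset\Omega$ be the residue field of $\oo\cap\sK$. The field $k$ is algebraically closed, because $\sK$ is.

If $B$ is an abelian variety over $K$, a sequence $y_i\in B(H)$ gives a point of $B(\sH)=B(\oo)$, and hence a \emph{reduction} $y\in B(\Omega)$. The \emph{locus} of the sequence is the smallest closed subvariety of $B_k$ containing $y$. For $B=J$ we have
\begin{equation} \label{membership}
y\in Z(\Omega)\quad\Longleftrightarrow\quad\lim\lambda_Z(y_i,v_i)/N_i^2>0\,.
\end{equation}
Both of our theorems will follow quickly from the next one.

\begin{theorem} \label{crux}
Let $c_i\in J(K)$, and let $Y\subset J_k$ be the locus of the sequence $c_i-N_ix$. Then $Y$ is stable under translation by $\Jns$. If $Y\neq J_k$, then $(N_i)$ has an infinite lacunary subsequence.
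\end{theorem}

The proof needs some preparation. The first two lemmas control the size of constants under a large power of Frobenius.

\begin{lemma} \label{frobenius}
Let $s_i\geq0$ be integers, and let $\sigma:K\to\sK$ send $a$ to $(a^{p^{s_i}})$.
\begin{itemize}
\item[(1)] If $\lim s_i=\infty$, then $K$ and $\sigma(K)$ are linearly disjoint over $\fpbar$.
\item[(2)] If $\lim p^{s_i}/N_i^2=0$, then $K$ and $\sigma(K)$ lie in an algebraically closed subfield $k_0$ of $\oo\cap\sK$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $b_1,\ldots,b_n\in K$ be linearly independent over $\fpbar$, and let $a_1,\ldots,a_n\in K$ be not all zero. We claim that for large $s$ the sum $\sum a_jb_j^{p^s}$ is non-zero and has valuation $O(p^s)$.

We first prove the non-vanishing, in an arbitrary field containing $\fpbar$. Let $E$ be the subfield generated by the $a_j$ and $b_j$. The intersection of the fields $E^{p^s}$ is a finite field $\ff_q$. Let $e_l$ be a basis of the $\ff_q$-span of the $a_j$. The rank of the $e_l$ over $E^{p^s}$ is eventually constant. The coefficients that express them in terms of a maximal independent subset then lie in every $E^{p^s}$, and so in $\ff_q$. Hence the $e_l$ are independent over $E^{p^s}$ for large $s$. Expanding a relation $\sum a_jb_j^{p^s}=0$ in the $e_l$ would now give a non-trivial $\ff_q$-linear relation among the $b_j^{p^s}$, which is impossible.

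For the estimate, replace the $b_j$ by a basis of their $\fpbar$-span that is adapted to the filtration by valuation. This replaces $(a_j)$ by one of finitely many non-zero tuples, according to a congruence class of $s$. Basis elements of equal valuation, divided by one of them, now have linearly independent residues. Among the terms with $a_j\neq0$, take one that minimises first $v(b_j)$ and then $v(a_j)$, and divide the sum by it. For large $s$ the quotient is integral. Its residue is non-zero by the previous paragraph, applied in the residue field. This proves the claim.

Part (1) follows at once. In (2) we may assume $\lim s_i=\infty$, since otherwise $\sigma(K)=K$. By the claim, every non-zero element of the ring generated by $K$ and $\sigma(K)$ is a unit of $\oo$. So $\oo$ contains the fraction field of this ring. Being integrally closed, it also contains the algebraic closure of that field in $\sK$.
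\end{proof}

Let $B$ be an abelian variety over $K$. A non-zero $\varphi\in\Hom(J,B)$ can be written uniquely as $\varphi'\circ F^s$, where $\varphi':J^{(p^s)}\to B$ has non-zero differential. Given local parameters at the origins of $J$ and $B$, the expansion of $\varphi$ has the form $\Phi(u^{p^s})$. Here $\Phi$ is the tuple of power series that expresses $\varphi'$ in the twisted parameters.

\begin{lemma} \label{formal}
There are local parameters on $J$ and $B$, tuples $\alpha,\beta$ of formal power series over $K$ without constant term, and an integer $e$, such that the following holds for every non-zero $\varphi\in\Hom(J,B)$.
\begin{itemize}
\item[(1)] The coefficients of $\Phi$ have non-negative valuation.
\item[(2)] Some coefficient of $\beta\circ\Phi\circ\alpha^{(p^s)}$ in degree at most $e$ lies in $\fpbar^{\times}$.
\end{itemize}
Here $\alpha^{(p^s)}$ is obtained by raising the coefficients of $\alpha$ to the power $p^s$.
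\end{lemma}
\begin{proof}
For (1) we may assume that $v$ is non-trivial. A sufficiently small closed polydisc $V$ about the origin of $B$, with equal radii, is a subgroup. Choose a closed polydisc $U$ about the origin of $J$ that is mapped into $V$ by finitely many generators of $\Hom(J,B)$. Then every $\varphi$ maps $U$ into $V$. It suffices to scale the parameters so that $U$ and $V$ are unit polydiscs.

For (2) we use the Dieudonn\'e--Manin classification \cite{ma}. It provides isogenies of formal groups $\alpha:G\to\widehat J$ and $\beta:\widehat B\to G'$, with $G$ and $G'$ defined over $\ff_p$. It also shows that every homomorphism $G\to G'$ over $K$ is defined over $\fpbar$. So $\beta\varphi\alpha$ has coefficients in $\fpbar$.

Recall that the order of a non-zero homomorphism of formal groups, that is, the lowest degree in its expansion, is the largest $p^r$ such that it factors through $F^r$. Choose $c$ such that $F^c$ kills the kernels of $\alpha$ and $\beta$, and write $F^c=\alpha'\alpha$ and $F^c=\beta'\beta$. Suppose that $\beta\varphi\alpha$ has order $p^r$ with $r\geq2c$. Composing with $\beta'$ shows that $\varphi\alpha$ has order at least $p^{r-c}$. Hence
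\[ \varphi\alpha=\eta F^{r-c}=\eta F^{r-2c}\alpha'\alpha \]
for some $\eta$. We may cancel the isogeny $\alpha$, and we find that $\varphi$ has order at least $p^{r-2c}$. Thus $r\leq s+2c$. The expansion of $\beta\varphi\alpha$ is $(\beta\circ\Phi\circ\alpha^{(p^s)})(u^{p^s})$, so (2) holds with $e=p^{2c}$.
\end{proof}

The next lemma recognises when a formal homomorphism is algebraic.

\begin{lemma} \label{algebraic}
Let $X'$ be a curve of genus $g$ over $k$, embedded in its jacobian $J'$, and let $t'$ be a separating function on $X'$. Let $B$ be an abelian variety over $k$ and $\Phi:\widehat{J'}\to\widehat B$ a homomorphism of formal groups. Let $\Omega'$ be an extension field of $k$, and let $T:\Omega'\to\Omega'[[w]]$ be a $k$-algebra homomorphism lifting the identity. Suppose that $x'\in X'(\Omega')$ and $y\in B(\Omega')$ satisfy
\begin{equation} \label{flow}
T(t'(x'))=t'(x')+w\,,\qquad Ty-y=\Phi(Tx'-x')\,,
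\end{equation}
and that the locus $Y$ of $y$ over $k$ has finite stabiliser. Then $m\Phi$ is the formal completion of a homomorphism $\psi:J'\to B$ for some $m\geq1$.
\end{lemma}
\begin{proof}
As $T$ moves $t'(x')$, the point $x'$ is generic on $X'$. On $k(x')$ the map $T$ is the Taylor expansion with respect to $t'$, so it takes values in $k(x')[[w]]$. Let $E$ be the algebraic closure of $k(x')$ in an algebraic closure $\overline{\Omega'}$ of $\Omega'$. Put
\[ a(w)=Tx'-x'\in J'(E[[w]])\,,\qquad z=\Phi(a(w))\in B(E[[w]])\,. \]

We first show that $z$ is algebraic over $E_1=E(a(w))$. Let $Z$ be the locus of $y$ over $E$, and let $n$ be its dimension. The identity component $B_0$ of the stabiliser of $Z$ is defined over $k$. We have $y+B_0\subset Y$, and $y$ is generic on $Y$, so $B_0$ stabilises $Y$. Hence $Z$ has finite stabiliser.

The fields $\overline{\Omega'}$ and $E((w))$ are linearly disjoint over $E$. The locus of $y+z$ over $E((w))$ is therefore $Z+z$, of dimension $n$. On the other hand, $y+z=Ty$ has transcendence degree $n$ over $k(Tx')\subset E_1$, because $T$ is a field embedding. So $Z+z$ is a geometric component of the locus of $y+z$ over $E_1$, and it is defined over the algebraic closure of $E_1$. The same then holds for the set of points that translate $Z$ onto $Z+z$. This set is finite and contains $z$, as required.

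Now take independent variables $w_1,\ldots,w_g$ and put $b=a(w_1)+\cdots+a(w_g)$. The point $(a(w_1),\ldots,a(w_g))$ is generic on $(X'-x')^g$, and the sum map from this product to $J'$ is generically \'etale. Since $\Phi(b)=\sum\Phi(a(w_j))$, the locus $C\subset(J'\times B)_E$ of $(b,\Phi(b))$ has dimension $g$ and dominates $J'$.

Let $u=(u_1,\ldots,u_g)$ be local parameters on $J'$. We claim that the substitution $E[[u]]\to E[[w_1,\ldots,w_g]]$ defined by $b$ is injective. Its jacobian determinant is non-zero, so its kernel is a prime ideal stable under all $\partial/\partial u_j$. Write an element of the kernel as $\sum u^\nu f_\nu^p$, with $0\leq\nu_j<p$. Repeated differentiation shows that every $f_\nu$ lies in the kernel. So the kernel has no non-zero element of least order, and the claim follows.

Consequently $C$ is the Zariski closure of the graph of $\Phi$, and $C\times C$ is the Zariski closure of the square of this graph. Since $\Phi$ is a homomorphism, $C$ contains the origin and is closed under addition. It is therefore an abelian subvariety, and the projection $q_1:C\to J'$ is an isogeny. Choose $q':J'\to C$ with $q'q_1=m$, and let $\psi$ be $q'$ followed by the projection $q_2:C\to B$. Then $\psi q_1=mq_2$, so $\psi$ induces $m\Phi$. By Chow's theorem $\psi$ is defined over $k$.
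\end{proof}

Let $B$ again be an abelian variety over $K$, with a symmetric ample line bundle $M$. For $\psi:J^{(p^s)}\to B$, let $\|\psi\|^2$ be the degree of $\psi^*M$ on $X^{(p^s)}$. This is a positive definite quadratic form, and $\|\psi F^s\|^2=p^s\|\psi\|^2$.

Call a sequence $\psi_i:J^{(p^{s_i})}\to B$ \emph{bounded} if $\lim\|\psi_i\|$ is finite. This is equivalent to asking that it come from a homomorphism $J^\sigma\to B$ over $\sK$, where $J^\sigma$ is the base change of $J$ along the map $\sigma$ of Lemma \ref{frobenius}. Indeed, a homomorphism over $\sK$ is given by equations of fixed degree. Conversely, for a bounded sequence the graphs of the maps $X^{(p^{s_i})}\to B$ are curves of bounded degree. They define a map $X^\sigma\to B$ over $\sK$, and hence a homomorphism from $J^\sigma$.

Call a sequence $\varphi_i\in\Hom(J,B)$ \emph{sparse} if there are integers $m\geq1$ and $r\geq0$, and bounded sequences $(\psi_{i1})_i,\ldots,(\psi_{ir})_i$, such that
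\[ m\varphi_i=\psi_{i1}F^{s_{i1}}+\cdots+\psi_{ir}F^{s_{ir}} \]
for almost all $i$.

\begin{proposition} \label{sparse}
Let $\varphi_i\in\Hom(J,B)$ be such that $\lim\|\varphi_i\|/N_i$ is finite, and let $c_i\in B(K)$. If the locus $Y$ of the sequence $y_i=c_i+\varphi_i(x)$ has finite stabiliser, then $(\varphi_i)$ is sparse.
\end{proposition}
\begin{proof}
We use induction on $\dim Y$. We may assume that $\varphi_i\neq0$ for almost all $i$. Write $\varphi_i=\varphi_i'F^{s_i}$, where $\varphi_i'$ has non-zero differential. If $\lim p^{s_i}/N_i^2>0$, then $(\varphi_i')$ is bounded and we are done. Assume from now on that this limit is zero.

Take $\sigma$ and $k_0$ as in Lemma \ref{frobenius}. The field $k_0$ embeds in $k$ by reduction. Let $X'$, $J'$ and $t'$ be the base changes of $X$, $J$ and $t$ along $\sigma:K\to k_0$. Let $\Phi_i$ be the expansion of $\varphi_i'$ in the parameters of Lemma \ref{formal}. By part (1) of that lemma, the $\Phi_i$ reduce coefficientwise to a homomorphism $\Phi:\widehat{J'}\to\widehat B$ over $k$. By part (2), some coefficient of $\beta\circ\Phi\circ\sigma(\alpha)$ is the reduction of a sequence of roots of unity. Hence $\Phi\neq0$.

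Let $H'\subset\sH$ be the ultraproduct of the fields $H^{p^{s_i}}$. Put $\oo'=\oo\cap H'$, and let $\Omega'$ be its residue field, so that $k\subset\Omega'\subset\Omega$. The maps
\[ T_i:H^{p^{s_i}}\to H^{p^{s_i}}[[w]]\,,\qquad h^{p^{s_i}}\mapsto\sum_j(D_jh)^{p^{s_i}}w^j \]
are homomorphisms of $K$-algebras. By (\ref{moderate}), taking the coefficient of $w^j$ lowers $v_i$ by at most $C_jp^{s_i}$. Since $\lim p^{s_i}/N_i^2=0$, the $T_i$ define a homomorphism $\oo'\to\oo'[[w]]$ that sends $\mx\cap\oo'$ to series with coefficients in $\mx$. It induces a $k$-algebra homomorphism $T:\Omega'\to\Omega'[[w]]$.

The points $x_i'=F^{s_i}(x)$ and $y_i=c_i+\varphi_i'(x_i')$ are rational over $H^{p^{s_i}}$. They have reductions $x'\in X'(\Omega')$ and $y\in B(\Omega')$. We have
\[ T_i(t^{p^{s_i}})=t^{p^{s_i}}+w\,,\qquad T_iy_i-y_i=\Phi_i(T_ix_i'-x_i')\,. \]
Since $J'$ and $B$ are defined over $k_0\subset\oo'$, these give identities over $\oo'[[w]]$, and their reductions are (\ref{flow}). By Lemma \ref{algebraic} there is a homomorphism $\psi:J'\to B$ inducing $m\Phi$ for some $m\geq1$. It is non-zero, since $\Phi$ is. It is defined over $k_0$ by Chow's theorem, so it comes from a bounded sequence $\psi_i:J^{(p^{s_i})}\to B$.

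Put $\varphi_i^1=m\varphi_i-\psi_iF^{s_i}$. Then $\lim\|\varphi_i^1\|/N_i$ is finite, and the sequence $mc_i+\varphi_i^1(x)$ has reduction $y^1=my-\psi(x')$. Let $Y^1$ be its locus. By (\ref{flow}) we have $Ty^1=y^1$. A polynomial over $k(y^1)$ that vanishes at $t'(x')$ therefore also vanishes at $t'(x')+w$, and so it is zero. Hence $(y^1,x')$ is generic on $Y^1\times X'$, and
\[ mY=Y^1+\psi(X')\,. \]
The image $mY$ of $Y$ under multiplication by $m$ has finite stabiliser. By the displayed equality, so has $Y^1$. Moreover $\dim Y^1<\dim Y$. Otherwise all translates of $Y^1$ by points of the curve $\psi(X')$ would coincide, and the stabiliser of $Y^1$ would be infinite. In particular, the present case does not occur when $\dim Y=0$. By induction $(\varphi_i^1)$ is sparse, and hence so is $(\varphi_i)$.
\end{proof}

For the last lemma we need the theorem on unit equations \cite{ev}. It says that, up to scaling, the equation $z_1+\cdots+z_n=0$ has only finitely many solutions without a vanishing proper subsum in a given finitely generated subgroup of $\overline{\qq}^{\times}$.

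\begin{lemma} \label{units}
Let $\pi:J\to B$ be a surjection onto a simple abelian variety. If $(N_i\pi)$ is sparse, then $B$ is supersingular and $(N_i)$ has an infinite lacunary subsequence.
\end{lemma}
\begin{proof}
Choose a homomorphism $B\to J$ whose composite with $\pi$ is a positive integer. Composing with it, we obtain for almost all $i$ an identity
\[ mN_i=\sum_j\psi_{ij}F^{s_{ij}} \]
in $\End(B)$. Here $m\geq1$ is fixed, and each sequence $(\psi_{ij})_i$ comes from a non-zero homomorphism $B^{\sigma_j}\to B$ over $\sK$. If all $\lim s_{ij}$ were finite, the right-hand side would be constant for almost all $i$, by Chow's theorem. So for some $j$ the fields $K$ and $\sigma_j(K)$ are linearly disjoint over $\fpbar$, by Lemma \ref{frobenius}, while $B^{\sigma_j}$ is isogenous to $B$.

Spread $B^{\sigma_j}$ out to an abelian scheme over an $\fpbar$-variety $S$ whose function field lies in $\sigma_j(K)$. By linear disjointness, the geometric generic fibre over $S_K$ is isogenous to $B$. So are the fibres over a dense open subset of $S_K$, and this subset contains an $\fpbar$-point. After an isogeny we may thus assume that $B$ is defined over a finite field $\ff_q$. Let $\varpi$ be its Frobenius endomorphism.

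For almost all $i$ we can write $p^{s_{ij}}=p^{r_j}q^{n_{ij}}$ with $r_j$ fixed. By Chow's theorem, $\psi_{ij}F^{r_j}$ is then independent of $i$. Apply a right $\qq(\varpi)$-linear map $\End(B)\otimes\qq\to\qq(\varpi)$ that sends $1$ to $1/m$, and embed the field $\qq(\varpi)$ in $\cc$. We obtain
\begin{equation} \label{expansion}
N_i=\sum_ja_j\varpi^{n_{ij}}
\end{equation}
with fixed $a_j\in\qq(\varpi)$, where $|\varpi|^2=q$. After combining terms we may assume that all $a_j$ are non-zero and that $\lim(n_{i1}-n_{ij})=\infty$ for $j\neq1$. Since $N_i\to\infty$, we also have $\lim n_{i1}=\infty$.

Subtract from (\ref{expansion}) its complex conjugate. In the resulting relation, the term $a_1\varpi^{n_{i1}}$ belongs to a minimal vanishing subsum. By the theorem on unit equations, its ratio to some other term is constant for almost all $i$. Comparing absolute values, we see that the other term is $-\overline a_1\overline\varpi^{\,n_{i1}}$. Hence $\varpi/\overline\varpi=\varpi^2/q$ is a root of unity. So some power $\varpi^h$ is a power of $p$, and $B$ is supersingular by Tate's theorem \cite{ta}.

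Finally, each $n_{ij}$ is constant modulo $h$ for almost all $i$. Applying to (\ref{expansion}) a $\qq$-linear map $\qq(\varpi)\to\qq$ that fixes $1$, we see that the corresponding $N_i$ form a lacunary sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crux}]
The identity component $J_0$ of the stabiliser of $Y$ is defined over $K$. Let $\pi:J\to J/J_0$ be the quotient map. Then $\pi(Y)$ has finite stabiliser, so $(N_i\pi)$ is sparse by Proposition \ref{sparse}. By Lemma \ref{units} every simple quotient of $J/J_0$ is supersingular, whence $\Jns\subset J_0$. If $Y\neq J_k$ there is at least one such quotient, and the lemma gives the second assertion.
\end{proof}

\begin{corollary} \label{estimate}
Let $L_i$ have degree $N_i+g-1$, with $N_i\to\infty$. Suppose that $\Theta$ contains no translate of $\Jns$, or that $(N_i)$ has no infinite lacunary subsequence. Then $\lambda_\Theta(f_{L_i},v_i)=o(N_i^2)$ for every moderate sequence $(v_i)$. In particular $L_i$ is classical for large $i$.
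\end{corollary}
\begin{proof}
Otherwise we pass to a subsequence on which $\lambda_\Theta(f_{L_i},v_i)\geq\epsilon N_i^2$ for some $\epsilon>0$. By (\ref{membership}) the locus of $(f_{L_i})$ lies in $\Theta_k$. By Theorem \ref{crux}, the sequence $(N_i)$ has an infinite lacunary subsequence, and $\Theta_k$ contains a translate of $\Jns$. The set
\[ \Sigma=\{c\in J\;:\;c+\Jns\subset\Theta\} \]
is closed and defined over $K$. Having a $k$-point, it has a $K$-point. So both hypotheses fail.
\end{proof}

In the other direction we have the following construction.

\begin{proposition} \label{heavy}
Suppose that $\Theta$ contains a translate of $\Jns$. Then there is an integer $m\geq1$ with the following property. For all large $r$ there is a classical line bundle $L$ of degree $N+g-1$, where $N=mp^r$, such that $P_0$ has multiplicity at least $N^2/m^2$ in $\ww(L)$.
\end{proposition}
\begin{proof}
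The statement does not involve $v$, so we take all valuations to be trivial. The set $\Sigma$ above is non-empty and different from $J$. We claim that for large $N$, the inclusion $c-NX\subset\Theta$ implies $c-NX\subset\Sigma$. If not, then by (\ref{membership}) we find a sequence $c_i-N_ix$ whose locus lies in $\Theta_k$ but not in $\Sigma_k$. This contradicts Theorem \ref{crux}.

For each $N$ there is a point $c\in\Sigma(K)$ with $c-NX\not\subset\Sigma$. Otherwise $\Sigma$ would be stable under the group generated by $NX$, which is $J$. Take $L$ with $f_L=c-Nx$. For large $N$ it is classical, by the claim and Proposition \ref{wronskian}.

The quotient map $\rho:J\to A=J/\Jns$ is smooth, and its fibre through $c$ lies in $\Theta$. A local equation of $\Theta$ at $c=f_L(P_0)$ therefore lies in the ideal generated by the maximal ideal of $A$ at $\rho(c)$. Since $A$ is supersingular, some integer $m\geq1$ factors on $A$ through a power of a supersingular elliptic curve. On such a curve, multiplication by $p^r$ factors through $F^{2r}$. Hence for $N=mp^r$ the map $\rho f_L=\rho(c)-N\rho(x)$ factors through $F^{2r}$. So $f_L^*\vartheta$ vanishes to order at least $p^{2r}$ at $P_0$.
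\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{lacunary}]
Assume condition (a), or the hypothesis of Theorem \ref{lacunary}. By Corollary \ref{estimate} and Lemma \ref{examples}(i), the $L_i$ are eventually classical and satisfy the hypothesis of Proposition \ref{potential}. Hence $\mu_{L_i}\to\mu$. Under (a) this applies to every sequence, so all line bundles of large degree are classical.

If (a) fails, Proposition \ref{heavy} gives line bundles $L_i$ with degrees tending to infinity and with $\mu_{L_i}(\{P_0\})\geq1/(gm^2)$. As $P_0$ lies outside the support of $\mu$, these measures do not converge to $\mu$.
\end{proof}

\section{Applications to powers and to weights} \label{application}

In this section we draw two consequences. The first concerns the powers of a fixed line bundle, which is the setting of \cite{am}. The second involves no valuation.

\begin{proposition} \label{density}
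Let $X$ and $K$ be as in the Introduction, and let $L$ have positive degree. Then $\mu_{L^{\otimes n}}\to\mu$ as $n\to\infty$ in a set of integers of density one, which depends only on $p$, $g$ and $\deg L$. If $J$ has no supersingular isogeny factor, no exponent has to be omitted.
\end{proposition}
\begin{proof}
The last assertion is a case of Theorem \ref{main}. For the first, fix rational numbers $a_1,\ldots,a_r$ with common denominator $m$, and consider the positive integers $N$ of the form $\sum a_jp^{e_j}$. The numbers $mN$ occupy at most $(e+1)^r$ classes modulo $p^e$, for every $e$. So these $N$ form a set of density zero.

Enumerate the sets obtained in this way as $S_1,S_2,\ldots$. Choose $T_1<T_2<\cdots$, tending to infinity, such that $S_1\cup\cdots\cup S_l$ has at most $T/l$ elements in $[1,T]$ for all $T\geq T_l$. The union $S$ of the sets $S_l\cap[T_l,\infty)$ has density zero, and its complement meets each $S_l$ in a finite set. Theorem \ref{lacunary} applies to the exponents $n$ with $n\deg L-g+1\notin S$.
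\end{proof}

The \emph{weight} of a point is its multiplicity in $\ww(L)$. In characteristic zero it is at most $g(g+1)/2$ for non-special $L$. In characteristic $p$ it is unbounded, and one may ask whether a single point can carry a positive proportion of the total weight.

\begin{proposition} \label{weights}
Let $X$ be a smooth projective connected curve of positive genus over any algebraically closed field of characteristic $p$. The largest weight of a point in $\ww(L)$ is $o((\deg L)^2)$ as $\deg L\to\infty$ if and only if $\Theta$ contains no translate of $\Jns$. In that case all line bundles of large degree are classical, and the number of distinct Weierstrass points of $L$ tends to infinity with $\deg L$.
\end{proposition}
\begin{proof}
The condition is necessary by Proposition \ref{heavy}. Suppose that it holds. Give the ground field the trivial valuation, and take any line bundles $L_i$ with $\deg L_i\to\infty$ and any points $P_i$. By Corollary \ref{estimate} and Lemma \ref{examples}(ii), the $L_i$ are eventually classical and the weight of $P_i$ is $o(N_i^2)$. The total weight is $gN_i^2$, which gives the last assertion.
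\end{proof}

\section{A supersingular example} \label{example}

The line bundles of Proposition \ref{heavy} need not be powers of one bundle. We end by showing that the exceptional set in Proposition \ref{density} cannot be dispensed with.

Let $X$ be defined over $\fpbar$, with supersingular jacobian. Choose a line bundle $L$ of degree one, defined over $\fpbar$, with $h^0(L^{\otimes g})=1$. This is possible because the map $L\mapsto L^{\otimes g}$ from $\Pic^1(X)$ to $\Pic^g(X)$ is surjective. Let $D$ be the effective divisor of $L^{\otimes g}$. Choose a power $q$ of $p$ such that $X$ and $L$ are defined over $\ff_{q^2}$ and the Frobenius endomorphism of $J$ over this field is multiplication by $q$.

\begin{proposition} \label{counter}
For $N=q^r$ with $r$ large, the bundle $L^{\otimes(N+g-1)}$ is classical, and
\[ \ww(L^{\otimes(N+g-1)})=N^2\cdot D\,. \]
In particular the measures $\mu_{L^{\otimes n}}$ do not converge to $\mu$.
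\end{proposition}
\begin{proof}
Let $\Fr$ be the Frobenius endomorphism of $X$ over $\ff_{N^2}$. It acts on $J$ as multiplication by $N$, and it fixes $L$. Hence $L(-P)^{\otimes N}\cong L(-\Fr P)$ for all $P$, and so
\[ L^{\otimes(N+g-1)}(-NP)\cong O_X(D-\Fr P)\,. \]
By Proposition \ref{wronskian} applied to $L^{\otimes g}$, the pull-back of $\Theta$ under $P\mapsto O_X(D-P)$ is $D$. A second application of that proposition gives the Weierstrass divisor as $\Fr^*D=N^2D$. The associated measure is $\delta_D/g$ for every such $r$, and this is not $\mu$.
\end{proof}

The Hermitian curves $y^{p^a}+y=x^{p^a+1}$ are supersingular, so there are counterexamples of arbitrarily large genus in every characteristic $p$.

For a concrete one, take $p=2$ and the curve
\[ X\,:\,y^2+y=x^5 \]
of genus $2$. For $x\in\ff_{16}$ the element $x^5$ lies in $\ff_4$, and so its trace from $\ff_{16}$ to $\ff_2$ is zero. Thus $X$ has $33$ points over $\ff_{16}$, which is the Weil bound. The Frobenius endomorphism of $J$ is therefore $-4$ over $\ff_{16}$, and we may take $q=16$. The point $P=(0,0)$ is not fixed by the hyperelliptic involution, so $h^0(2P)=1$. With $L=O_X(P)$ we find
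\[ \ww\bigl(O_X((16^r+1)P)\bigr)=2\cdot256^r\cdot P \]
for all $r\geq1$. For instance, all $512$ Weierstrass points of $O_X(17P)$ coincide with $P$.

\end{document}
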